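\documentclass[reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\conv}{conv}

\begin{document}

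\title[The SK model with multidimensional spins]{The Parisi formula for the SK model with multidimensional spins: rate of convergence and uniqueness of the order parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free energy of the Sherrington-Kirkpatrick model with $N$ bounded multidimensional spins differs from its Parisi value by $O(\sqrt{\log N/N})$ in $L^1$. The bound holds at all temperatures, is uniform in the a priori measure, and is optimal up to the logarithmic factor. We also prove that the local Parisi functional has at most one minimising matrix-valued order parameter, for every a priori measure and every strictly convex covariance function. This extends the theorem of Auffinger and Chen to all dimensions, without enrichment or genericity assumptions. Both proofs start from a formula for the second variation of the Parisi recursion.
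\end{abstract}
\keywords{Sherrington-Kirkpatrick model, multidimensional spins, Parisi formula, finite-size corrections, Parisi measure, Brascamp-Lieb inequality, Perron-Frobenius theory}
\subjclass[2020]{60K35, 82B44}
\maketitle

\section{Introduction}

Guerra \cite{Gu} and Talagrand \cite{Ta} proved that the limiting free energy of the Sherrington-Kirkpatrick (SK) model is given by the Parisi formula. For spins in $\R^d$, Bovier and Klimovsky \cite[Theorems~1.1 and 1.2]{BK} bounded the free energy from above by a saddle point of a matrix-valued Parisi functional, and from below by the same expression with a remainder term. Panchenko \cite{Pa} later showed that the upper bound is the limit.

In this paper, we address two questions left open by these results. The first is the size of the error at finite volume. The second is whether the variational problem determines its order parameter, which was studied in \cite[Section~6.2]{BK} for $d=1$.

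\subsection*{Definition of the model}

Let $\mu$ be a probability measure on $\R^d$ with compact support $\Sigma$. After rescaling, we may assume that $\Sigma$ lies in the unit ball. Given $\beta>0$ and independent standard normal variables $g_{i,l}$, put
\[
H_N(\sigma)\equiv\frac{\beta}{\sqrt N}\sum_{i,l=1}^N g_{i,l}\la\sigma_i,\sigma_l\ra,
\qquad
p_N(\beta)\equiv\frac1N\log\int\ee^{H_N}\dd\mu^{\otimes N}.
\]
We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the Euclidean structure on vectors and the Frobenius structure on matrices. The covariance of $H_N$ is $N\xi(R(\sigma,\sigma'))$, where
\[
R(\sigma,\sigma')\equiv\frac1N\sum_{i=1}^N\sigma_i(\sigma_i')^*,\qquad \xi(R)=\beta^2|R|^2 .
\]
Self-overlaps belong to $\D\equiv\conv\{\sigma\sigma^*:\sigma\in\Sigma\}$.

Let $\Sym(d)$ be the space of symmetric matrices and $\Sym^+(d)$ the cone of non-negative definite ones. Let $\Q$ be the set of bounded, right-continuous, non-decreasing paths $[0,1)\to\Sym^+(d)$. On paths, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2[0,1]$. For $L\ge1$, put $w\equiv1/L$ and $x_j\equiv jw$. Let $\Q_L$ consist of the $\gamma\in\Q$ that take a constant value $\gamma_j$ on each $[x_j,x_{j+1})$.

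For a standard Gaussian vector $z$, set
\[
T_{x,a}\phi(y)\equiv x^{-1}\log\E\exp\bigl(x\phi(y+a^{1/2}z)\bigr),\qquad T_{0,a}\phi(y)\equiv\E\phi(y+a^{1/2}z).
\]
Given a finite measure $\pi$ with bounded support and $\gamma\in\Q_L$, define
\begin{equation}\label{eq:rec}
\begin{gathered}
\phi_{L-1}(y)\equiv\log\int\exp\bigl(\la y,\sigma\ra-\tfrac12\la\gamma_{L-1}\sigma,\sigma\ra\bigr)\dd\pi(\sigma),\\
\phi_{j-1}\equiv T_{x_j,\gamma_j-\gamma_{j-1}}\phi_j,\qquad \Psi_\pi(\gamma)\equiv T_{0,\gamma_0}\phi_0(0).
\end{gathered}
\end{equation}
The functional $\Psi_\pi$ is Lipschitz for the $L^1$ norm (see Proposition~\ref{prop:hess}), and so extends to $\Q$. Write $\mu_\Lambda\equiv\ee^{\la\Lambda\sigma,\sigma\ra}\mu$ and $\theta(a)\equiv\la a,\nabla\xi(a)\ra-\xi(a)$. The \emph{local Parisi functional} is
\[
f(Q,\Lambda,U)\equiv\Psi_{\mu_\Lambda}(\nabla\xi(Q))-\la\Lambda,U\ra+\frac12\xi(U)+\frac12\int_0^1\theta(Q(x))\dd x .
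\]
For $Q\preceq U$, it is the functional of \cite{BK,Pa}, with their multiplier equal to $\Lambda-\frac12\nabla\xi(U)$. Panchenko's theorem \cite[Theorem~1]{Pa} states that
\begin{equation}\label{eq:pan}
\lim_{N\to\infty}\E p_N(\beta)=\mathcal P(\beta)\equiv\sup_{U\in\D}\ \inf_{Q\in\Q,\,Q\preceq U,\,\Lambda\in\Sym(d)}f(Q,\Lambda,U).
\end{equation}

Rates of convergence were obtained only recently. For $\pm1$ spins without external field, Aronow and Lopatto \cite{AL} bounded $\mathcal P-\E p_N$ by $O(N^{-1/2})$, and by $O(N^{-2/3})$ at low temperature. Their proof uses the gauge symmetry of that model. For multidimensional spins, Ho \cite{Ho} obtained the rate $N^{-1/4}$ for the free energy with self-overlap correction. He requires $\Sigma$ to be finite and his constant depends on $\mu$, but he allows non-convex $\xi$. See also Chen, Ho and Issa \cite{CHI}.

Uniqueness of the minimiser was proved for $d=1$ by Auffinger and Chen \cite{AC}, and for multi-species models by Chen, Issa and Mourrat \cite{CIM}. These proofs use convexity under mixtures of measures. For $d\ge2$ that argument applies along a fixed curve of matrices \cite{Ch}, but does not compare two different curves. Chen and Issa \cite{CI} proved uniqueness for multidimensional spins when the model is enriched by a strictly increasing cascade field. For models with permutation symmetry, optimisers within the symmetric class are studied in \cite{BS,Is}.

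\subsection*{Main results}

Our first result is a finite-volume form of \eqref{eq:pan}.

\begin{theorem}\label{thm:rate}
There is a constant $C=C(\beta,d)$ such that, for every probability measure $\mu$ on the unit ball and all $N\ge2$,
\[
\E\,|p_N(\beta)-\mathcal P(\beta)|\le C\sqrt{\frac{\log N}{N}} .
\]
\end{theorem}

\begin{remark}
The exponent $1/2$ cannot be improved. Suppose that $\Sigma$ lies in an open half-space bounded by a hyperplane through the origin. By Gaussian integration by parts, the covariance of $p_N$ with the standard normal variable $N^{-1}\sum g_{i,l}$ is $\beta N^{-1/2}$ times the mean Gibbs average of $|N^{-1}\sum\sigma_i|^2$. It is therefore at least $cN^{-1/2}$. Gaussian concentration gives $\|p_N-\E p_N\|_4\le CN^{-1/2}$, so H\"older's inequality yields $\E|p_N-\mathcal P|\ge c'N^{-1/2}$.

We do not know whether the factor $\sqrt{\log N}$ can be removed. We also make no claim of optimality for the bias $\E p_N-\mathcal P$ alone.
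\end{remark}

The second result holds for a general function $\xi$ in the definition of $f$.

\begin{assumption}\label{asm}
The function $\xi$ is $C^3$ on $\Sym(d)$ and convex on $\Sym^+(d)$, and $0\preceq\nabla\xi(a)\preceq\nabla\xi(b)$ whenever $0\preceq a\preceq b$.
\end{assumption}

The last condition holds for all the covariance functions considered in \cite{Pa,CM}. We write $\ri\D$ for the relative interior of $\D$.

\begin{theorem}\label{thm:uniq}
Under Assumption~\ref{asm}, the functional $f(\cdot,\cdot,U)$ has a minimiser on $\Q\times\Sym(d)$ if and only if $U\in\ri\D$. In that case, some minimiser satisfies $Q\preceq U$, and all minimisers have the same path $\nabla\xi(Q)$. In particular, if $\xi$ is strictly convex, as in the SK model, then the minimising order parameter $Q^U$ is unique.
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item In the SK model, let $U\in\ri\D$. Then $Q^U$ commutes with every orthogonal matrix that preserves $\mu$ and commutes with $U$. For $\mathrm O(d)$-invariant $\mu$, such as Heisenberg spins, $Q^U$ is thus scalar on each eigenspace of $U$. This is the simultaneous diagonalisation scenario of \cite[Section~6.3]{BK}.
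\item Let $\xi$ be a covariance function as in \cite{CM}, convex on $\Sym^+(d)$. Then all minimisers in the Parisi formula with self-overlap correction,
$\inf_{Q\in\Q}\{\Psi_\mu(\nabla\xi(Q))+\frac12\int\theta(Q)\}$, have the same path $\nabla\xi(Q)$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{thm:rate} borrows two ideas from \cite{AL}. Guerra's interpolation is run at its own minimiser, and the Brascamp-Lieb inequality is applied conditionally on the spins. One must then control the dependence of a conditional mean on the spins. In \cite{Ho,CHI} this is done by fixing their empirical measure. We instead force their disorder-averaged law to be exactly a product measure, and use the Efron-Stein inequality.

For Theorem~\ref{thm:uniq}, we smooth the variational problem. The increments of any critical point then form a positive supersolution for the negative part of the Hessian. By a Perron-Frobenius argument, every critical point is stable.

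\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} computes the second variation of \eqref{eq:rec}. Section~\ref{sec:rate} estimates Guerra's remainder and proves Theorem~\ref{thm:rate}. Section~\ref{sec:uniq} proves Theorem~\ref{thm:uniq} and its corollary.

\section{Some preliminary results}\label{sec:prelim}

\subsection{The tilted chain}
Here $\pi$ is a measure on a Euclidean space of any dimension. The functions $\phi_j$ are convex. Their derivatives of each positive order are bounded in terms of the support of $\pi$, uniformly in $L$ and $\gamma$. Indeed, in the representation of \eqref{eq:rec} by Ruelle's cascades, these derivatives are averaged cumulants of $\sigma$; see \cite[Chapter~2]{PaB}.

Consider the Gaussian random walk $(Y_j)_{j<L}$ with $\Cov Y_j=\gamma_j$. We give $(Y,\sigma)$ the density
\begin{equation}\label{eq:dens}
\exp\Bigl(\la Y_{L-1},\sigma\ra-\tfrac12\la\gamma_{L-1}\sigma,\sigma\ra-w\sum_{j=0}^{L-1}\phi_j(Y_j)\Bigr)
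\end{equation}
with respect to the product of the law of the walk and $\pi$. Equivalently, the $j$-th step is tilted by $\exp x_j(\phi_j(Y_j)-\phi_{j-1}(Y_{j-1}))$, and $\sigma$ is drawn from the Gibbs measure associated with $\phi_{L-1}(Y_{L-1})$. Let $\F_j$ be generated by $Y_0,\dots,Y_j$, and put
\[
m_j\equiv\nabla\phi_j(Y_j),\qquad A_j\equiv\nabla^2\phi_j(Y_j),\qquad C_j\equiv\Cov(\sigma\mid\F_j).
\]
Differentiating \eqref{eq:rec} gives $m_j=\E[\sigma\mid\F_j]$, $A_{L-1}=C_{L-1}$, and
\begin{equation}\label{eq:Arec}
A_j=\E[A_{j+1}\mid\F_j]+x_{j+1}\Cov(m_{j+1}\mid\F_j).
\end{equation}
Iterating, we get
\begin{equation}\label{eq:A}
A_j=w\sum_{l=0}^{L-1}\E[C_{l\vee j}\mid\F_j],\qquad\text{and hence}\qquad x_{j+1}C_j\preceq A_j\preceq C_j .
\end{equation}

\subsection{The second variation}
Call $\gamma\in\Q_L$ \emph{interior} if $0\prec\gamma_0\prec\dots\prec\gamma_{L-1}$.

\begin{proposition}\label{prop:hess}
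Let $\gamma$ be interior, let $k=(k_j)_{j<L}$ be symmetric matrices, and let $\ell$ be a bounded function. Put $\psi(s)\equiv\Psi_{\ee^{s\ell}\pi}(\gamma+sk)$ and
\[
S\equiv\ell(\sigma)-w\sum_j\bigl(\la k_jm_j,\sigma\ra-\tfrac12\la k_jm_j,m_j\ra\bigr).
\]
Then
\begin{align}
\psi'(0)&=\E S=\E\ell(\sigma)-\frac w2\sum_j\la k_j,\E m_jm_j^*\ra,\label{eq:first}\\
\psi''(0)&=w\sum_j\E\Var(S\mid\F_j)-\frac w2\sum_j\E\tr(A_jk_jA_jk_j).\label{eq:second}
\end{align}
By continuity, \eqref{eq:first} also gives the one-sided derivatives at the other points of $\Q_L$.
\end{proposition}

The positivity of the first term in \eqref{eq:second} is an infinitesimal counterpart of the convexity in \cite{AC,Ch}. The second term is the replicon term of the physics literature.

\begin{proof}
We compute modulo $O(s^3)$. For a symmetric matrix $k$, let
\[
V_x\phi\equiv\tfrac12\la k,\nabla^2\phi+x\nabla\phi\nabla\phi^*\ra .
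\]
If $k\succeq0$, then $s\mapsto T_{x,sk}$ is the flow of $V_x$. For general $k$, let $T_{x,sk}$ denote the Taylor expansion of this flow. For fixed $x$, the substitution $\phi\mapsto\ee^{x\phi}$ turns these flows into commuting heat flows (for $x=0$ they already are). Hence replacing $\gamma$ by $\gamma+sk$ amounts to inserting the operator $T_{x_j,sk_j}T_{x_{j+1},-sk_j}$ at each level $j$ of \eqref{eq:rec}. For $j=L-1$, its second factor accounts for the change of $\gamma_{L-1}$ in $\phi_{L-1}$.

Put $G\equiv V_x-V_{x+w}$. The first two derivatives of $T_{x,sk}T_{x+w,-sk}\phi$ at $s=0$ are $G\phi=-\frac w2\la k\nabla\phi,\nabla\phi\ra$ and
\[
DV_x(\phi)[G\phi]-DG(\phi)[V_{x+w}\phi]=w^2\la\nabla^2\phi\,k\nabla\phi,k\nabla\phi\ra-\tfrac w2\tr\bigl((\nabla^2\phi\,k)^2\bigr).
\]
The third derivatives of $\phi$ cancel in this expression. So, for any vector $a=\nabla\phi(y)+O(s)$,
\[
T_{x,sk}T_{x+w,-sk}\phi(y)=\phi(y-swka)+\tfrac{sw}2\la ka,a\ra-\tfrac{s^2w}4\tr\bigl((\nabla^2\phi(y)k)^2\bigr)+O(s^3).
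\]
Apply this for $j=0,1,\dots,L-1$ in turn, at $y=Y_j-sw\sum_{l<j}k_lm_l$ and with $a=m_j$. Each shift depends only on the past, so it commutes with the later Gaussian integrations. Thus $\psi(s)$ is obtained by applying the unperturbed recursion to the path-dependent terminal value
\[
\log\int\exp\Bigl(\la Y_{L-1},\sigma\ra-\tfrac12\la\gamma_{L-1}\sigma,\sigma\ra+sS-\tfrac{s^2w}4\sum_j\tr(A_jk_jA_jk_j)\Bigr)\dd\pi(\sigma).
\]
The second derivative of $x^{-1}\log\E\ee^{x(\cdot)}$ is the tilted mean of the second derivative plus $x$ times the tilted variance of the first. Put $S_j\equiv\E[S\mid\F_j]$ and $S_L\equiv S$. We obtain \eqref{eq:first}, and the variance terms add up to
$\sum_{j=1}^Lx_j\E(S_j-S_{j-1})^2=w\sum_{j<L}\E\Var(S\mid\F_j)$.
\end{proof}

\subsection{Estimates for a single spin}

\begin{lemma}\label{lem:single}
Let $\pi=\mu_\Lambda$ and $|\Lambda|,|\gamma_{L-1}|\le B$. The following hold with constants depending only on $d$ and $B$.
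\begin{enumerate}
\item With $\rho_j\equiv\gamma_{j+1}-\gamma_j$, we have $\E m_{j+1}m_{j+1}^*-\E m_jm_j^*=\E[A_j\rho_jA_j]+O(|\rho_j|^{3/2})$.
\item Given $\F_{L-1}$, the density of $\sigma$ with respect to $\mu$ is at least $\vartheta\equiv c\,\ee^{-2|Y_{L-1}|}$, and $\E\vartheta^{-1}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\F_j$, the step $\Delta=Y_{j+1}-Y_j$ is an $\mathcal N(0,\rho_j)$ vector tilted by the exponential of a $1$-Lipschitz function. Its second moment is therefore $\rho_j+O(|\rho_j|^{3/2})$. The bounds on the derivatives give $m_{j+1}-m_j=A_j\Delta+O(|\rho_j|+|\Delta|^2)$, and $(m_j)$ is a martingale.

(2) The lower bound is immediate. Since $|\phi_j(y)|\le C+|y|$, the density \eqref{eq:dens} is at most $C\exp(2\max_j|Y_j|)$. The maximum of the Gaussian walk has exponential moments bounded uniformly in $L$.
\end{proof}

\section{Remainder estimates}\label{sec:rate}

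In this section $\xi=\beta^2|\cdot|^2$, and constants depend only on $\beta$ and $d$. For a finite measure $\mu$ on the unit ball, define the corrected free energy
\[
G_N(\mu)\equiv\frac1N\E\log\int\exp\Bigl(H_N(\sigma)-\frac N2\xi(R(\sigma,\sigma))\Bigr)\dd\mu^{\otimes N}(\sigma).
\]

\begin{proposition}\label{prop:cauchy}
For all $M\ge1$ and $N\ge2$, we have $G_M(\mu)\le G_N(\mu)+C\sqrt{\log N/N}$.
\end{proposition}

For fixed $M$ and $N$, both sides are weakly continuous in $\mu$. Since $C$ does not depend on $\mu$, we may assume that $\Sigma$ is finite.

\subsection{Guerra's scheme with a prescribed marginal}
For $t\in[0,1]$ and $h:\Sigma^N\to\R$, put
\[
\pi_{t,h}\equiv\exp\Bigl(\sqrt t\,H_N(\sigma)-\frac{tN}2\xi(R(\sigma,\sigma))+h(\sigma)\Bigr)\mu^{\otimes N}.
\]
We let $d\times d$ matrices act on $\R^{dN}$ site by site, and consider the chain of Section~\ref{sec:prelim} for $\pi_{t,h}$ and $\gamma=2\beta^2(1-t)Q$. From now on, $\E$ includes the average over the disorder $g$, and $\F_j$ includes $g$. Let $\sigma'$ be a conditionally independent copy of $\sigma$ given $\F_j$, and put
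\[
R_j\equiv R(\sigma,\sigma'),\qquad \bar R_j\equiv\E R_j=\E R(m_j,m_j).
\]
Then $\bar R\in\Q_L$ and $\bar R\preceq I$.

Integrate by parts in $g$, using \eqref{eq:second} with $k=0$ and $\ell=\partial H_N/\partial g_{i,l}$. Together with \eqref{eq:first}, this gives Guerra's identity
\begin{equation}\label{eq:guerra}
\frac{\dd}{\dd t}\frac1N\E\Psi_{\pi_{t,h}}\bigl(2\beta^2(1-t)Q\bigr)=\frac{\beta^2}2\Bigl(\|Q\|^2-w\sum_j\E|R_j-Q_j|^2\Bigr).
\end{equation}
Since $\Psi_{\mu^{\otimes N}}=N\Psi_\mu$, it follows that $G_N(\mu)\le\Psi_\mu(2\beta^2Q)+\frac{\beta^2}2\|Q\|^2$ for all $N$ and $\mu$.

Let $\nu$ be the law of $\sigma_1$ under the averaged Gibbs measure associated with $G_M(\mu)$. It charges every point of $\Sigma$. For every $h_1:\Sigma\to\R$, Jensen's inequality and the preceding bound give
\begin{equation}\label{eq:start}
G_M(\mu)+\nu(h_1)\le G_M(\ee^{h_1}\mu)\le\Psi_{\ee^{h_1}\mu}(2\beta^2Q)+\tfrac{\beta^2}2\|Q\|^2 .
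\end{equation}

Now take $L=N$ and $q_j\equiv x_{j+1}I/N$. Define
\[
F(t,Q,h)\equiv\frac1N\E\Psi_{\pi_{t,h}}\bigl(2\beta^2(1-t)Q\bigr)-\frac1N\nu^{\otimes N}(h)+\frac{\beta^2(1-t)}2\|Q-q\|^2 .
\]
Let $\varphi(t)$ be the minimum of $F$ over all $h$ and all $Q\in\Q_L$ with $Q\preceq2I$. It is attained, because $F$ is coercive in $h$ modulo constants. We claim that
\begin{equation}\label{eq:ends}
\varphi(1)\le G_N(\mu),\qquad\varphi(0)\ge G_M(\mu)-C/N .
\end{equation}
The first bound follows by taking $h=0$. For the second, fix $Q$ and let $h_1$ minimise $\Psi_{\ee^{h_1}\mu}(2\beta^2Q)-\nu(h_1)$. For $h(\sigma)=\sum_ih_1(\sigma_i)$ and $t=0$, the chain consists of $N$ independent copies, and $\sigma$ has law $\nu^{\otimes N}$. So $h$ is a critical point of the convex function $F(0,Q,\cdot)$, hence a minimiser, and \eqref{eq:start} applies.

For the rest of the argument, fix $t\in(0,1)$ and a minimiser $(Q,h)$.

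\begin{lemma}\label{lem:min}
The spins have law $\nu^{\otimes N}$, and $Q=\bar R+q$. For all $j$ and $k\in\Sym(d)$,
\begin{equation}\label{eq:replicon}
\E\tr(A_jkA_jk)\le\frac{CN}{1-t}|k|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the equation $\partial_hF=0$. By \eqref{eq:first}, the gradient of $F$ in $Q$ is $\beta^2(1-t)(Q-q-\bar R)$. The path $\bar R+q$ is admissible, and moving towards it would decrease $F$ unless $Q=\bar R+q$. In particular, $Q$ is interior and $Q\prec2I$, so the Hessian of $F$ in $Q$ is non-negative.

Apply \eqref{eq:second} to the direction equal to $k$ at level $j$ and to zero elsewhere. Then $|S|\le\frac32wN|k|$, and we obtain
\[
\frac1N\E\tr(A_jkA_jk)\le\Bigl(\frac1{2\beta^2(1-t)}+5Nw\Bigr)|k|^2 .
\]
It remains to recall that $Nw=1$.
\end{proof}

By \eqref{eq:guerra}, $\varphi$ is Lipschitz. At a point of differentiability, $\varphi'(t)$ equals $\partial_tF$ at the minimiser. Writing $\Var X=\E|X-\E X|^2$ for random matrices, we obtain
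\begin{equation}\label{eq:phi}
\varphi'(t)=\beta^2\la\bar R,q\ra-\frac{\beta^2}2w\sum_j\Var R_j\ \ge\ -\frac{\beta^2}2w\sum_j\Var R_j .
\end{equation}

\subsection{A variance bound}
The Brascamp-Lieb inequality \cite{BL} states that $\Var S\le\E\la\nabla S,(\nabla^2\mathcal U)^{-1}\nabla S\ra$ under a probability density $\ee^{-\mathcal U}$ with $\nabla^2\mathcal U\succ0$. If $\nabla^2\mathcal U\succeq I$, it implies Poincar\'e's inequality. Applied to exponential tilts, it then also gives $\log\E\ee^{\la b,\omega-\E\omega\ra}\le|b|^2/2$, where $\omega$ has density $\ee^{-\mathcal U}$.

Let $M_j$ be the symmetric part of $R(\sigma,m_j)-\frac12R(m_j,m_j)$. Step~1 below is the argument of \cite{AL}. Step~2 replaces the gauge symmetry used there.

\begin{lemma}\label{lem:var}
For $k_0,\dots,k_{L-1}\in\Sym(d)$, the variable $S\equiv Nw\sum_j\la k_j,M_j\ra$ satisfies
\[
\Var S\le\frac{CN}{1-t}\,w\sum_j\frac{|k_j|^2}{x_{j+1}} .
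\]
\end{lemma}

\begin{proof}
\emph{Step 1: the conditional variance.} Collect $g$ and the standardised steps of the walk into one vector $\omega$. Then $\sqrt tH_N(\sigma)+\la Y_{L-1},\sigma\ra=\la a(\sigma),\omega\ra$ for a deterministic vector $a(\sigma)$. By \eqref{eq:dens}, the conditional law $\mathbb P_\sigma$ of $\omega$ given $\sigma$ has density proportional to $\ee^{-\mathcal U}$, where
\[
\mathcal U(\omega)=\tfrac12|\omega|^2-\la a(\sigma),\omega\ra+w\sum_j\phi_j(Y_j;g).
\]
Each $\phi_j$ is jointly convex in $(y,g)$, so $\nabla^2\mathcal U\succeq I$.

Put $v_j\equiv k_j(\sigma-m_j)$. The derivative of $S$ in a direction $\zeta$ is $\partial_\zeta S=w\sum_j\la v_j,\partial_\zeta m_j\ra$. Here $\la v_j,\partial_\zeta m_j\ra$ is the full Hessian of $\phi_j$ evaluated at $(v_j,0)$ and $(\partial_\zeta Y_j,\partial_\zeta g)$. The Cauchy-Schwarz inequality for these non-negative forms gives
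\[
(\partial_\zeta S)^2\le\la\nabla^2\mathcal U\,\zeta,\zeta\ra\ w\sum_j\la A_jv_j,v_j\ra .
\]
By the Brascamp-Lieb inequality, \eqref{eq:A} and \eqref{eq:replicon},
\begin{equation}\label{eq:condvar}
\E\Var(S\mid\sigma)\le w\sum_j\E\tr(k_jA_jk_jC_j)\le\frac{CN}{1-t}\,w\sum_j\frac{|k_j|^2}{x_{j+1}} .
\end{equation}

\emph{Step 2: the conditional mean.} Put $\Theta(\sigma)\equiv\E[S\mid\sigma]$. Fix $\sigma,\tilde\sigma\in\Sigma^N$, and let $\sigma^{(i)}$ be $\sigma$ with $\sigma_i$ replaced by $\tilde\sigma_i$. The vectors $b_i\equiv a(\sigma^{(i)})-a(\sigma)$ satisfy $|b_i|\le C$, and each coordinate is non-zero in at most two of them. Hence $|\sum_i\lambda_ib_i|^2\le C\sum_i\lambda_i^2$ for all real $\lambda_i$.

The likelihood ratios
\[
\mathcal L_i\equiv\frac{\dd\mathbb P_{\sigma^{(i)}}}{\dd\mathbb P_\sigma}=\frac{\ee^{\la b_i,\omega\ra}}{\E_\sigma\ee^{\la b_i,\omega\ra}}
\]
satisfy $\E_\sigma\mathcal L_i^2\le\ee^{2|b_i|^2}\le C$. By Poincar\'e's inequality,
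\[
\Var_\sigma\Bigl(\sum_i\lambda_i\mathcal L_i\Bigr)\le\E_\sigma\Bigl|\sum_i\lambda_i\mathcal L_ib_i\Bigr|^2\le C\sum_i\lambda_i^2 .
\]
Choosing $\lambda_i=\Cov_\sigma(S,\mathcal L_i)$ and using the Cauchy-Schwarz inequality, we get $\sum_i\Cov_\sigma(S,\mathcal L_i)^2\le C\Var_\sigma S$.

At fixed $\omega$, changing one spin changes $S$ by at most $2w\sum_j|k_j|$. So $\Theta(\sigma^{(i)})-\Theta(\sigma)$ differs from $\Cov_\sigma(S,\mathcal L_i)$ by at most this amount, and
\[
\sum_i\bigl(\Theta(\sigma^{(i)})-\Theta(\sigma)\bigr)^2\le C\Var_\sigma S+CN\|k\|^2 .
\]
The spins are independent by Lemma~\ref{lem:min}. The Efron-Stein inequality therefore gives $\Var\Theta\le C\,\E\Var(S\mid\sigma)+CN\|k\|^2$. Together with \eqref{eq:condvar}, this proves the lemma.
\end{proof}

\subsection{Concentration of the overlap}

\begin{lemma}\label{lem:overlap}
With $\delta\equiv\sqrt{\log N/(N(1-t))}$, we have $w\sum_j\Var R_j\le C\delta$.
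\end{lemma}

\begin{proof}
We may assume that $\delta\le1$. Note that $w\sum_j1/x_{j+1}\le C\log N$. Put $\eta_j\equiv\E|R(\sigma-m_j,\sigma')|^2$. By Jensen's inequality, $\E|R(\sigma-m_j,m_j)|^2\le\eta_j$. Hence $R_j$ and $2M_j$ are both within $2\sqrt{\eta_j}$ of $R(m_j,m_j)$ in $L^2$, and
\begin{equation}\label{eq:split}
\Var R_j\le C(\eta_j+\Var M_j).
\end{equation}

We first bound the $\eta_j$. Let $y^{ab}(\sigma)\equiv(\sigma_{i,b}e_a)_{i\le N}\in\R^{dN}$, where $(e_a)$ is the standard basis of $\R^d$. Then $\sum_{a,b}|y^{ab}|^2\le dN$. Since $C_j$ is $\F_j$-measurable,
\[
\eta_j=N^{-2}\sum_{a,b}\E\la C_jy^{ab}(\sigma),y^{ab}(\sigma)\ra .
\]
Thus $w\sum_j\eta_j\le dN^{-1}\E|\bar C|$, where $\bar C\equiv w\sum_jC_j$. By \eqref{eq:A}, we have $w\sum_{l\ge j}\E[C_l\mid\F_j]\preceq A_j$. Using \eqref{eq:A} again, and \eqref{eq:replicon} with $k=I$, we get
\[
\E|\bar C|^2\le2w\sum_j\E\la C_j,A_j\ra\le2w\sum_j\frac{\E|A_j|^2}{x_{j+1}}\le\frac{CN\log N}{1-t}.
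\]
Therefore $w\sum_j\eta_j\le C\delta$.

We turn to the $M_j$. For $j\le l$, we have $|M_l-M_j|\le2N^{-1/2}|m_l-m_j|$, and so $\E|M_l-M_j|^2\le4\tr(\bar R_l-\bar R_j)$. Since $\delta\ge w$, we can split $\{0,\dots,L-1\}$ into blocks $J$ of consecutive indices with $\delta\le w\#J\le4\delta$. Compare each $M_j$ with the average over its block, and apply Lemma~\ref{lem:var} to the entries of that average. This gives
\[
w\sum_{j\in J}\Var M_j\le\frac{C}{N(1-t)\delta}\,w\sum_{j\in J}\frac1{x_{j+1}}+C\delta\,\tr(\bar R_{\max J}-\bar R_{\min J}).
\]
The sum over the blocks is at most $C\delta$, and \eqref{eq:split} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
Integrate \eqref{eq:phi} using Lemma~\ref{lem:overlap} and the integrability of $(1-t)^{-1/2}$. Then apply \eqref{eq:ends}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
Put $\Gamma_N\equiv\sup_{U\in\D}\{G_N(\mu_{\beta^2U})-\frac{\beta^2}2|U|^2\}$. For $R=R(\sigma,\sigma)$, we have
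\[
\tfrac12|R|^2=\la U,R\ra-\tfrac12|U|^2+\tfrac12|R-U|^2 .
\]
Dropping the last term shows that $\E p_N\ge\Gamma_N$.

Conversely, choose an $N^{-1/2}$-net of $\D$ with at most $(3\sqrt N)^{d^2}$ points. By the same identity, $p_N$ is at most $C\log N/N$ plus the maximum over the net of the random variables whose means are $G_N(\mu_{\beta^2U})-\frac{\beta^2}2|U|^2$. Each of them is a $\beta N^{-1/2}$-Lipschitz function of $g$. Gaussian concentration gives $\E p_N\le\Gamma_N+C\sqrt{\log N/N}$.

Apply Proposition~\ref{prop:cauchy} to each $\mu_{\beta^2U}$, and again with $M$ and $N$ exchanged. We find
\[
|\E p_N-\E p_M|\le C\sqrt{\log N/N}+C\sqrt{\log M/M}.
\]
Let $M\to\infty$, and use \eqref{eq:pan} and $\Var p_N\le\beta^2/N$. \qed

\section{Uniqueness of the order parameter}\label{sec:uniq}

We now work with a single spin, under Assumption~\ref{asm}. Constants may depend on $\mu$, $\xi$, $U$ and the number $B$ below, but not on $L$, $\tau$ or $\eps$. We write $\Pi$ for the orthogonal projection onto the span of $\Sigma-\Sigma$.

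\subsection{Elimination of the Lagrange multiplier}
Suppose first that $U\notin\ri\D$. Then there is $\Lambda'$ with $\la\Lambda',\sigma\sigma^*-U\ra\le0$ on $\Sigma$, with strict inequality on a set of positive measure. By \eqref{eq:first} and Lemma~\ref{lem:single}(2), the derivative of $\Psi_{\mu_\Lambda}(\gamma)-\la\Lambda,U\ra$ in the direction $\Lambda'$ is at most $-c$. This bound is locally uniform in $(\gamma,\Lambda)$ and uniform in $L$. So $f(\cdot,\cdot,U)$ has no minimiser.

From now on, let $U\in\ri\D$, and put
\[
\Psi^U(\gamma)\equiv\inf_\Lambda\{\Psi_{\mu_\Lambda}(\gamma)-\la\Lambda,U\ra\},\qquad J(Q)\equiv\Psi^U(\nabla\xi(Q))+\frac12\int_0^1\theta(Q).
\]
We may restrict $\Lambda$ to the span of $\D-\D$. On that space, the expression in braces is within $\frac12\|\gamma\|_{L^1}$ of the coercive function $\log\int\ee^{\la\Lambda,\sigma\sigma^*-U\ra}\dd\mu$. So the infimum is attained, at multipliers that stay bounded when $\gamma$ does. It remains to study the minimisers of $J$.

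For $\gamma\in\Q_L$, the Hessian in $\Lambda$ is positive definite by \eqref{eq:second}. The optimal $\Lambda(\gamma)$ is thus unique, continuous in $\gamma$, and smooth at interior points. We use the chain associated with $\mu_{\Lambda(\gamma)}$, for which $\E\sigma\sigma^*=U$. Put $\bar R_j(\gamma)\equiv\E m_jm_j^*$. Then
\begin{equation}\label{eq:grad}
\nabla\Psi^U=-\tfrac12\bar R,\qquad U-\bar R_j=\E C_j\in\Sym^+(d)\cap\Pi\Sym(d)\Pi .
\end{equation}
Define $(\A k)_j\equiv\E[A_jk_jA_j]$. At interior $\gamma$, \eqref{eq:second} reads
\begin{equation}\label{eq:DR}
\la k,D\bar R(\gamma)k\ra=\la k,\A k\ra-2W(k),\qquad W(k)\equiv w\sum_j\E\Var(S\mid\F_j),
\end{equation}
where $S$ is formed with $\ell(\sigma)=\la D\Lambda(\gamma)k,\sigma\sigma^*\ra$.

\subsection{A smoothed variational problem}
Fix $B\ge3$, and let $\mathcal K\equiv\{r\in\Q_L:r\preceq BI\}$ and $n\equiv\lceil L^{3/4}\rceil$. Extend $r$ by $r_j=0$ for $j<0$ and by $r_j=BI$ for $j\ge L$. Put
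\[
\tilde r_i\equiv\frac1n\sum_{j=i}^{i+n-1}r_j,\qquad\Xi(r)\equiv w\sum_{i=1-n}^{L-1}\xi(\tilde r_i)+\frac1{2n}\|r\|^2 .
\]
The gradient $\gamma=\nabla\Xi(r)$ and the Hessian $\B=\nabla^2\Xi(r)$ are given by
\[
\gamma_j=\frac1n\sum_{i=j-n+1}^j\nabla\xi(\tilde r_i)+\frac{r_j}n,\qquad
(\B y)_j=\frac1n\sum_{i=j-n+1}^j\nabla^2\xi(\tilde r_i)\tilde y_i+\frac{y_j}n,
\]
where $y$ is extended by zero on both sides. By Assumption~\ref{asm}, $\gamma\in\Q_L$, and $\gamma$ is interior if $r$ is. The operator $\B$ is symmetric and positive definite, and it preserves the cone $\Sym^+(d)^L$.

Let $e_j\equiv r_{j+1}-r_j$ for $0\le j<L$, and $b\equiv\B e$. We have $|\tilde r_{i+1}-\tilde r_i|\le C/n$ and $r_0-r_{-1}\succeq0$. So Taylor's formula gives
\[
|b_j|\le C/n,\qquad|\gamma_{j+1}-\gamma_j|\le C/n,\qquad\gamma_{j+1}-\gamma_j\succeq b_j-Cn^{-2}I .
\]
Write $\Delta_j\equiv\bar R_{j+1}(\gamma)-\bar R_j(\gamma)$. Lemma~\ref{lem:single}(1) now yields
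\begin{equation}\label{eq:incr}
(\A b)_j\preceq\Delta_j+CL^{-9/8}I,\qquad 0\le j\le L-2 .
\end{equation}

Fix $\tau,\eps\in(0,1)$ with $\tau\le\frac12$. Call $q\in\Q_L$ \emph{admissible} if $0\prec q\preceq(B-1)I$ and $q_{j+1}-q_j\succeq\eps wI$ for all $j\le L-2$. For such $q$ and for $\lambda\in[0,1-\tau]$, consider the equation
\begin{equation}\label{eq:fix}
r=\lambda\bar R(\nabla\Xi(r))+\tau q,\qquad r\in\mathcal K .
\end{equation}
Every solution is interior and satisfies $r\preceq(B-1)I$.

\subsection{Stability of the critical points}
For $k\in\Sym(d)^L$, put
\[
K_j\equiv w\sum_{l\ge j}\Pi k_l\Pi,\qquad K_L\equiv0,\qquad\kappa(k)\equiv\max_j|K_j| .
\]

\begin{lemma}\label{lem:stab}
There is $L_0=L_0(\tau,\eps)$ such that the following holds for $L\ge L_0$ at every solution of \eqref{eq:fix}. Given $y\in\Sym(d)^L$, put $k\equiv\B y$ and $v\equiv y-\lambda D\bar R(\gamma)k$. If $y\ne0$, then $\la v,k\ra>0$. If $\lambda\ge\frac12$, then
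\[
\la v,k\ra\ge c\,(\tau\eps)^{3/4}\kappa(k)^2 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the Perron-Frobenius argument.} Put $\delta\equiv\tau\eps/2$. All the $e_j$ and $b_j$ are positive definite, so we can define
\[
(\mathcal Ek)_j\equiv\delta w\,b_j^{-1/2}k_jb_j^{-1/2},\qquad\mathcal C\equiv\lambda\A+\mathcal E .
\]
The operator $\mathcal C$ is symmetric and preserves $\Sym^+(d)^L$, and $(\mathcal Eb)_j=\delta wI$.

For $j\le L-2$, equation \eqref{eq:fix} gives $e_j\succeq\lambda\Delta_j+2\delta wI$. Also $e_{L-1}\succeq I$. By \eqref{eq:incr} and $|b_{L-1}|\le C/n$, we conclude that $\mathcal C\B e=\mathcal Cb\preceq e$ for large $L$. Thus $\mathcal C\B$ maps the bounded neighbourhood $\{y:-e\preceq y\preceq e\}$ of the origin into itself, and its spectral radius is at most one. It is similar to the symmetric operator $\B^{1/2}\mathcal C\B^{1/2}$. Hence $\la k,\mathcal Ck\ra\le\la k,\B^{-1}k\ra=\la k,y\ra$, and \eqref{eq:DR} gives
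\begin{equation}\label{eq:gap}
\la v,k\ra\ge\la k,\mathcal Ek\ra+2\lambda W(k)=\delta G+2\lambda W(k).
\end{equation}
Here $G\equiv\sum_jG_j$ and $G_j\equiv|b_j^{-1/4}(wk_j)b_j^{-1/4}|^2$. This proves the first claim. For the second, we may assume by homogeneity that $\kappa(k)=1$.

\emph{Step 2: a lower bound on $W$.} Put $V_j\equiv\tr(K_{j+1}\Delta_jK_{j+1})$ for $j\le L-2$, and $V\equiv\sum_jV_j$. We claim that
\begin{equation}\label{eq:V}
V^3\le CW(k).
\end{equation}
Let $Z\equiv w\sum_j\Pi k_jm_j$. The $L^2(\mu)$ projection of $\ell$ onto the affine functions is $\la y_0,\sigma\ra$ plus a constant, for a deterministic vector $y_0=\Pi y_0$. Since $\E\Var(S\mid\F_j)$ decreases in $j$, Lemma~\ref{lem:single}(2) gives
\[
W\ge\E\Var(S\mid\F_{L-1})\ge\E\bigl[\vartheta\Var_\mu(\ell-\la Z,\cdot\ra)\bigr]\ge c\,\E\bigl[\vartheta|Z-y_0|^2\bigr]\ge c\,\|Z-\E Z\|_1^2 .
\]
In the last step we used the Cauchy-Schwarz inequality and $\|Z-\E Z\|_1\le2\|Z-y_0\|_1$.

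The increments of $m$ lie in the range of $\Pi$. With $m_{-1}\equiv\E\sigma$, we thus have $Z-\E Z=\sum_jK_j(m_j-m_{j-1})$. It follows that $V\le\|Z-\E Z\|_2^2$, and Burkholder's inequality gives $\|Z-\E Z\|_4\le C$. Now \eqref{eq:V} follows from $\|\cdot\|_2^3\le\|\cdot\|_1\|\cdot\|_4^2$.

\emph{Step 3: summation over the levels.} Put $\chi_j\equiv\E A_j$. By \eqref{eq:Arec}, \eqref{eq:A} and Lemma~\ref{lem:single}(2),
\[
c\,\Pi\preceq\chi_j\preceq\Pi,\qquad0\preceq\chi_j-\chi_{j+1}\preceq\Delta_j .
\]
Hence $\Phi_j\equiv\tr(K_j\chi_jK_j\chi_j)\ge c|K_j|^2$. For $j\le L-2$, write $K=K_{j+1}$ and $\chi=\chi_j$. Then
\[
\Phi_j-\Phi_{j+1}=\tr\bigl(K(\chi-\chi_{j+1})K(\chi+\chi_{j+1})\bigr)+2\la wk_j,\chi K\chi\ra+w^2\tr(k_j\chi k_j\chi).
\]
The first term is at most $2V_j$. The third is at most $|wk_j|^2\le CG_j/n$, and likewise $\Phi_{L-1}\le CG_{L-1}/n$. The second term is at most $2G_j^{1/2}|b_j^{1/4}\chi K\chi b_j^{1/4}|$. Jensen's inequality gives $\chi b_j\chi\preceq(\A b)_j$, so by \eqref{eq:incr},
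\[
|b_j^{1/4}\chi K\chi b_j^{1/4}|^2\le\tr(\chi K\chi b_j\chi K\chi)\le\tr(K\chi b_j\chi K)\le V_j+CL^{-9/8}.
\]
Summing from an index where $|K_j|=1$, we obtain
\begin{equation}\label{eq:sum}
c\le2V+2\sqrt{G\,(V+CL^{-1/8})}+CG/n .
\end{equation}
Suppose that $\la v,k\ra\le c_0\delta^{3/4}$, with $c_0\le1$. Then \eqref{eq:gap} and \eqref{eq:V} give $G\le c_0\delta^{-1/4}$ and $V\le Cc_0^{1/3}\delta^{1/4}$. The right-hand side of \eqref{eq:sum} is then at most $Cc_0^{1/3}+o(1)$ as $L\to\infty$. This is a contradiction if $c_0$ is small and $L$ is large.
\end{proof}

\begin{proposition}\label{prop:fix}
Let $L\ge L_0$ and $\lambda=1-\tau$. For each admissible $q$, equation \eqref{eq:fix} has exactly one solution $r(q)$. It minimises over $\mathcal K$ the functional
\[
J_L(r)\equiv2(1-\tau)\Psi^U(\nabla\Xi(r))+\la r-\tau q,\nabla\Xi(r)\ra-\Xi(r).
\]
If $q^0,q^1$ are admissible and $q^1-q^0=\Pi(q^1-q^0)\Pi$, then
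\begin{equation}\label{eq:holder}
\kappa\bigl(\nabla\Xi(r(q^1))-\nabla\Xi(r(q^0))\bigr)\le C\tau^{1/4}\eps^{-3/4}.
\end{equation}
\end{proposition}

\begin{proof}
The set of pairs $(\lambda,r)$ solving \eqref{eq:fix} is compact, and each such $r$ lies in the interior of $\mathcal K$. By Lemma~\ref{lem:stab}, the linearisation $y\mapsto v$ is invertible at every solution. The implicit function theorem shows that the number of solutions does not depend on $\lambda\in[0,1-\tau]$. For $\lambda=0$ it equals one.

By \eqref{eq:grad}, $\nabla J_L(r)=\B(r-r')$, where $r'\in\mathcal K$ is the right-hand side of \eqref{eq:fix}. The derivative of $J_L$ in the direction $r'-r$ is therefore negative unless $r=r'$. So a minimiser must be $r(q)$.

Finally, let $q^s\equiv(1-s)q^0+sq^1$, $y\equiv\partial_sr(q^s)$ and $k\equiv\B y=\partial_s\nabla\Xi(r(q^s))$. Differentiating \eqref{eq:fix} gives $v=\tau(q^1-q^0)$. The paths $q^0,q^1$ are monotone and bounded, so summation by parts yields $\la v,k\ra\le C\tau\kappa(k)$. By Lemma~\ref{lem:stab}, $\kappa(k)\le C\tau(\tau\eps)^{-3/4}$. Integrating in $s$ gives \eqref{eq:holder}.
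\end{proof}

\subsection{Proof of Theorem~\ref{thm:uniq}}
For $a,a'\in\Sym^+(d)$, let
\[
D(a,a')\equiv\xi(a)-\xi(a')-\la\nabla\xi(a'),a-a'\ra\ge0 .
\]
If $D(a,a')=0$, the non-negative form $\nabla^2\xi$ vanishes on $a-a'$ along the segment $[a,a']$. In that case $\nabla\xi(a)=\nabla\xi(a')$. We also recall that bounded subsets of $\Q$ are relatively compact in $L^1$, by Helly's theorem, and that $J$ is $L^1$-continuous on them.

Let $Q\in\Q$ and choose $B$ with $Q\preceq(B-2)I$. Take $\eps=\tau^{1/6}$ and the admissible path $q_j\equiv Q(x_j)+\eps x_{j+1}I$. Paths in $\mathcal K$ have bounded variation. Hence, uniformly on $\mathcal K$ as $L\to\infty$, we have $\|\nabla\Xi(r)-\nabla\xi(r)\|_{L^1}\to0$ and $\Xi(r)-\int\xi(r)\to0$. Consequently,
\[
J_L(r)=2(1-\tau)J(r)+\tau\int_0^1\bigl(D(Q,r)-\xi(Q)\bigr)+O(\tau\eps)+o(1).
\]
Let $r^\tau$ be a limit point of $r(q)$ as $L\to\infty$. Comparing the minimiser $r(q)$ with the discretisation of $Q$, we find
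\begin{equation}\label{eq:select}
2(1-\tau)\bigl(J(r^\tau)-J(Q)\bigr)+\tau\int_0^1D(Q,r^\tau)\le C\tau\eps .
\end{equation}
Let $\hat Q$ be a limit point of $r^\tau$ as $\tau\to0$. By \eqref{eq:select}, $J(\hat Q)\le J(Q)$. By \eqref{eq:fix} and \eqref{eq:grad}, $U-\hat Q$ takes values in $\Sym^+(d)\cap\Pi\Sym(d)\Pi$. It follows that the infimum of $J$ over $\Q$ equals its infimum over the compact set $\{Q\preceq U\}$. This proves existence.

If $Q$ is a minimiser, then \eqref{eq:select} gives $\int D(Q,r^\tau)\le C\eps$. So $\hat Q$ is also a minimiser, and
\begin{equation}\label{eq:same}
\nabla\xi(\hat Q)=\nabla\xi(Q).
\end{equation}

Now let $Q^0,Q^1$ be two minimisers. By \eqref{eq:same}, we may replace them by $\hat Q^0,\hat Q^1$, and so assume that $Q^1-Q^0=\Pi(Q^1-Q^0)\Pi$. Repeat the construction for both paths, with the same $B$ and along common subsequences. The right-hand side of \eqref{eq:holder} is $C\tau^{1/8}$. Letting $L\to\infty$ and then $\tau\to0$, and using \eqref{eq:same}, we get
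\[
\int_x^1\Pi\bigl(\nabla\xi(Q^1)-\nabla\xi(Q^0)\bigr)\Pi=0\qquad\text{for all }x\in[0,1].
\]
Therefore, almost everywhere,
\[
D(Q^0,Q^1)+D(Q^1,Q^0)=\la Q^1-Q^0,\nabla\xi(Q^1)-\nabla\xi(Q^0)\ra=0 .
\]
Hence $\nabla\xi(Q^0)=\nabla\xi(Q^1)$. If $\xi$ is strictly convex, this forces $Q^0=Q^1$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) If an orthogonal matrix $O$ preserves $\mu$ and commutes with $U$, then $J(OQO^*)=J(Q)$. Uniqueness gives $OQ^UO^*=Q^U$.

(2) Let $\mathcal G(\Lambda)$ be the infimum in the statement, with $\mu_\Lambda$ in place of $\mu$. By \cite[Theorem~1.1]{CM}, it is the limit of the free energies with self-overlap correction and a priori measure $\mu_\Lambda$. So $\mathcal G$ is convex. Let $U$ be a subgradient of $\mathcal G$ at $0$. For every minimiser $Q$, the pair $(Q,0)$ then minimises $f(\cdot,\cdot,U)$, and Theorem~\ref{thm:uniq} applies.
\end{proof}

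\end{document}
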